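\documentclass[11pt, reqno]{amsart}

\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools, thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bfm}[1]{\mathbf{#1}}

\declaretheorem[parent=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem]{question}

\title{The Approximate DNF Size of Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The DNF size of a Boolean function on $\{0,1\}^n$ is the least number of
  subcubes whose union is its set of ones. We consider the case where the DNF
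  may err on an $\eps$-fraction of the inputs. Blais and Tan showed that for
  fixed $\eps$ the worst-case size has order at least $2^n/n$ and at most
  $2^n/\log n$. We close this gap and also determine the dependence on $\eps$.
  Uniformly for $0 \le \eps \le 0.49$, the worst-case size is
  $\Theta(2^n/(1+\eps n))$, and almost all functions require size
  $\Theta(2^n/(\log n \log\log n + \eps n))$. The latter lower bound is phrased in terms of
  admissible types, which were used to color random block graphs: the errors of
  a DNF split the cube into blocks, and we study how a term can meet these
  blocks. The worst-case bound is attained by placing all errors inside one set
  that does not depend on the function.
\end{abstract}

\maketitle

\section{Introduction \& Main Result}

\subsection*{Size of Disjunctive Normal Forms}

A \emph{disjunctive normal form} (DNF) is an OR of terms, each of which is an
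AND of literals. We identify a Boolean function $f$ with its set of ones in the
cube $Q_n = \{0,1\}^n$. Terms then correspond to subcubes, and the \emph{DNF
size} $s(f)$ is the least number of subcubes whose union is $f$. Throughout,
$\log$ is the binary logarithm and
\[
  N := 2^n, \qquad L := \log n \cdot \log\log n.
\]

Both the largest and the typical value of $s(f)$ are classical. The largest
value is $N/2$, attained by the parity function, see~\cite{Lup}. Now let $f$ be a
\emph{random function}, that is, a uniformly random subset of $Q_n$. Then with
high probability (w.h.p.), meaning with probability $1-o(1)$ as $n \to \infty$,
\begin{equation}\label{eq:exact}
  s(f) = \Theta(N/L).
\end{equation}
The upper bound is due to Korshunov~\cite{Kor}, and Kuznetsov~\cite{Kuz} proved
the lower bound in the form $(1-o(1))N/L$. Pippenger~\cite{Pip} later improved
the constant in the upper bound and gave an information-theoretic proof of the
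lower bound.

\subsection*{Approximation by DNFs}

We say that $g \subseteq Q_n$ is an \emph{$\eps$-approximator} of $f$ if
$|f \triangle g| \le \eps N$, and we define
\[
  s_\eps(f) := \min\{ s(g) : |f \triangle g| \le \eps N \}
  \qquad \text{and} \qquad
  s_\eps(n) := \max_{f \subseteq Q_n} s_\eps(f).
\]
For structured functions, a small error can save a great deal. O'Donnell and
Wimmer~\cite{OW} showed this for majority, and Blais, H{\aa}stad, Servedio and
Tan~\cite{BHST} for monotone functions in general. See also~\cite{FM, LM} for
recent work on Friedgut's conjecture about approximation by DNFs with short
terms.

Blais and Tan~\cite{BT} studied how much can be saved for an \emph{arbitrary}
function. They proved that for every fixed $\eps \in (0,1/2)$,
\begin{equation}\label{eq:BT}
  \Omega_\eps\Big(\frac{N}{n}\Big) \le s_\eps(n) \le
  O_\eps\Big(\frac{N}{\log n}\Big).
\end{equation}
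The lower bound is a counting argument and holds for a random function. For the
upper bound, they turn zeros of $f$ into ones at random and cover most of the
resulting set by subcubes with $O_\eps(\log n)$ points. This left open whether
the saving over exact computation is logarithmic in $n$, linear, or something in
between. To our knowledge neither bound in~\eqref{eq:BT} has been improved since.
For a random function the gap is nearly as wide, since~\eqref{eq:exact} gains
only a factor $\log\log n$.

\subsection{Main results.}

Our terminology comes from the work of Martinsson, Panagiotou, Su and
Truji\'c~\cite{MPST} on the chromatic number of random block graphs. They record
an independent set by its \emph{type}, the vector of the sizes of its
intersections with the blocks. The types that occur are described by one
first-moment inequality for every set of blocks. Averaging the types of the
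color classes gives a lower bound on the number of colors, and a matching
coloring in general has to combine classes of several types.

We use this language with subcubes in place of independent sets. Our problem has
no blocks to begin with, so we let the errors create them. For $S \subseteq Q_n$
and $x \in Q_n$, let $d_S(x)$ be the number of neighbors of $x$ in $S$. One should
think of $S$ as a region in which the approximator outputs $1$ without regard to
$f$. The rest of the cube is divided into the blocks
\[
  V_j := \{ x \in Q_n \setminus S : d_S(x) = j \}, \qquad 0 \le j \le n.
\]
The \emph{type} of a subcube $T$ with respect to $S$ is the vector
$\bfm t = (t_0, \dotsc, t_n)$ with $t_j = |T \cap V_j|$. We call a type
\emph{admissible} if it lies in
\begin{equation}\label{eq:set-A}
  \cA := \Big\{ \bfm t \in \R_{\ge 0}^{n+1} : \sum_{j \in I} t_j \le
  16 \max I + 100L \text{ for all } \varnothing \ne I \subseteq
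  \{0, \dotsc, n\} \Big\}.
\end{equation}
The right-hand side reflects the number of bits needed to describe a subcube
through a point of $V_j$. It takes $j$ bits to choose among the directions that
lead into $S$, and about $\log n$ bits for each further direction. We prove in
Section~\ref{sec:subcubes} that w.h.p.\ every $\eps$-approximator of a random
function has a set $S$ of density $O(\eps + 1/n)$ with respect to which all its
terms have admissible types. Most points then lie in blocks of index
$O(1+\eps n)$, and a term covers only $O(L + \eps n)$ such points. Our main
result shows that this is the true order of magnitude.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
  There are absolute constants $c, C > 0$ such that the following holds.
  \begin{enumerate}[(i)]
    \item For all sufficiently large $n$ and all $0 \le \eps \le 0.49$,
      \[
        \frac{c \, 2^n}{1 + \eps n} \le s_\eps(n) \le \frac{C \, 2^n}{1 + \eps n}.
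      \]
    \item W.h.p.\ a random function $f \subseteq Q_n$ satisfies, simultaneously
      for all $0 \le \eps \le 0.49$,
      \[
        \frac{c \, 2^n}{\log n \log\log n + \eps n} \le s_\eps(f) \le
        \frac{C \, 2^n}{\log n \log\log n + \eps n}.
      \]
  \end{enumerate}
\end{restatable}

For fixed $\eps$ both quantities have order $N/n$, so the lower bound
in~\eqref{eq:BT} is the correct one. At $\eps = 0$ the theorem agrees with the two
classical results above. It also locates the point at which errors start to
help: this is $\eps$ of order $1/n$ in the worst case, and $\eps$ of order $L/n$
for a typical function.

The upper bound uses terms that are very far from homogeneous. A term may have
$2^{\Theta(\eps n)}$ points, and all but $O(\eps n)$ of them lie in $S$. These
terms come from combining two known ideas. The first was used by Blais and
Tan~\cite{BT} to bound the \emph{width} of approximators: most of a Hamming ball
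of small radius lies on its surface, so one may give up the interior and join
each surface point to the center by a subcube. That takes one term per point. The
second is Lupanov's idea~\cite{Lup} of treating many neighbors of one point at
once. We start our subcubes one step \emph{outside} the ball. A single term can
then select an arbitrary subset of the adjacent surface points.

Used on its own, this construction loses a power of $\log(1/\eps)$, because
random balls overlap heavily before they cover most of the cube. We remove the
loss by giving different parts of the cube their own kinds of
terms, in numbers proportional to the sizes of the parts.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:size}. Apart from standard
probabilistic inequalities, the proof relies only on the edge-isoperimetric
inequality for the cube and on the upper bound in~\eqref{eq:exact}. In
Section~\ref{sec:special} we treat one-sided error, the width of approximators,
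and random functions with $\eps$ close to $1/2$.

\subsection{Sharp constants}

Unlike the result of~\cite{MPST}, Theorem~\ref{thm:main} is tight only up to
absolute constants, which we have not tried to optimize. An asymptotic formula
would seem to require the exact region of admissible types, together with a
description of the block sizes that a set $S$ can produce. We have neither.

\begin{question}
  Let $\eps \in (0,1/2)$ be fixed and let $f \subseteq Q_n$ be a random function.
  Does $n 2^{-n} s_\eps(f)$ converge in probability, and if so, to what?
\end{question}

\section{Subcubes}\label{sec:subcubes}

This section contains the two lemmas behind Theorem~\ref{thm:main}. The first
constructs the subcubes that we use as terms, and the second shows that
substantially better ones do not exist.

We view $Q_n$ as a vector space over $\mathbb F_2$ with standard basis
$e_1, \dotsc, e_n$, and write $e_J = \sum_{i \in J} e_i$. The subcube through $x$
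with set of directions $D \subseteq [n]$ is
\[
  Q(x, D) := \{ x + e_J : J \subseteq D \}.
\]
We use the following form of the edge-isoperimetric inequality,
see~\cite{Harper, Hart}.

\begin{theorem}[Edge-isoperimetric inequality]\label{thm:iso}
  Every non-empty $U \subseteq Q_n$ satisfies
  \[
    \sum_{x \in U} d_U(x) \le |U| \log |U|.
  \]
\end{theorem}

An \emph{$r$-star} is a pair $(y, D)$ with $y \in Q_n$, $D \subseteq [n]$ and
$|D| = r$. Its \emph{leaves} are the $r$ points $y + e_i$ with $i \in D$. The star
is \emph{supported} by a set $B$ if every point of $Q(y,D)$ other than the leaves
belongs to $B$. In that case, for any $f \subseteq Q_n$ and
$D_f := \{ i \in D : y + e_i \in f \}$,
\begin{equation}\label{eq:star}
  Q(y, D_f) \subseteq f \cup B,
  \quad \text{and $Q(y, D_f)$ contains every leaf that lies in $f$.}
\end{equation}
So if errors on $B$ are allowed, one term handles all $r$ leaves, whatever $f$
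is. The next lemma shows that a small set can support an economical family of
stars whose leaves cover most of the cube.

\begin{lemma}\label{lem:stars}
  Let $m$ and $r$ be integers with $1 \le r \le m/4$. There are a set
  $B \subseteq Q_m$ and a family of $r$-stars in $Q_m$, all supported by $B$,
  such that
  \begin{enumerate}[(a)]
    \item the family has at most $48 \cdot 2^m / r$ members;
    \item $|B| \le 24 (r/m) \cdot 2^m$;
    \item at most $2^m/4$ points of $Q_m$ are not a leaf of any star in the family.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $M = \binom{m}{r-1}$. Form $Y, Z \subseteq Q_m$ by placing each point in $Y$
  with probability $1 - e^{-4/m} \le 4/m$, and in $Z$ with probability
  $1 - e^{-4/M} \le 4/M$, with all choices independent. For every pair
  $(y,z) \in Y \times Z$ at Hamming distance exactly $r$ take the star $(y,D)$,
  where $D$ is the set of coordinates in which $y$ and $z$ differ. Let
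  \[
    B := Y \cup \{ x \in Q_m : x \text{ is within distance } r-2
    \text{ of a point of } Z \}.
  \]
  For $J \subseteq D$, the point $y + e_J$ is at distance $r - |J|$ from $z$. It
  therefore lies in $B$ if $|J| \ge 2$. As also $y \in B$, all our stars are
  supported by $B$.

  The expected number of stars is at most
  \[
    2^m \binom{m}{r} \cdot \frac{4}{m} \cdot \frac{4}{M}
    = 16 \cdot 2^m \cdot \frac{m-r+1}{rm} \le \frac{16 \cdot 2^m}{r}.
  \]

  To estimate $|B|$, let $\rho = (r-1)/(m-r+2)$. For $1 \le j \le r-1$ we have
  $\binom{m}{j-1} \le \rho \binom{m}{j}$. Hence
  \[
    \sum_{0 \le j \le r-2} \binom{m}{j} \le \frac{\rho}{1-\rho} M
    = \frac{r-1}{m-2r+3} M \le \frac{2(r-1)}{m} M,
  \]
  and so
  \[
    \E[|B|] \le \Big( \frac{4}{m} + \frac{8(r-1)}{m} \Big) 2^m \le \frac{8r}{m} 2^m.
  \]

  Finally, fix $x \in Q_m$ and reveal $Z$. With probability $1 - e^{-4}$ some
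  $z \in Z$ is at distance exactly $r-1$ from $x$. Fix one such $z$. Then $x$ has
  $m-r+1 \ge 3m/4$ neighbors at distance $r$ from $z$, and the probability that
  none of them is in $Y$ is at most $e^{-3}$. If one of them, say $y$, is in $Y$,
  then $x$ is a leaf of the star given by $(y,z)$. Thus $x$ fails to be a leaf
  with probability at most $e^{-4} + e^{-3} < 0.07$.

  By Markov's inequality, (a), (b) and (c) fail with probability at most $1/3$,
  $1/3$ and $0.28$, respectively. These numbers sum to less than $1$, so some
  outcome has all three properties.
\end{proof}

We now turn to the types that can occur in an approximator of a random function.
We first need an unbalanced version of Theorem~\ref{thm:iso}.

\begin{claim}\label{claim:low-degree}
  If $\varnothing \ne P \subseteq X \subseteq Q_n$, then some $x \in P$ satisfies
  $d_X(x) \le 4 |X| \log(2|P|)/|P|$.
\end{claim}
\begin{proof}
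  Partition $X$ into $\lceil |X|/|P| \rceil \le 2|X|/|P|$ sets $X_i$ of size at
  most $|P|$. Theorem~\ref{thm:iso}, applied to $P \cup X_i$, gives
  $\sum_{x \in P} d_{X_i}(x) \le 2|P| \log(2|P|)$. Summing over $i$ yields
  $\sum_{x \in P} d_X(x) \le 4|X| \log(2|P|)$, and the claim follows by averaging.
\end{proof}

A first-moment bound for one subcube at a time is of no use here, since a term
may contain many zeros of $f$ and share them with other terms. Instead we select
subcubes greedily whenever they cover many new points relative to the length of
their description, in the spirit of the fingerprints of Kleitman and
Winston~\cite{KW}. The union of the selected subcubes has a short description.
A constant fraction of it must therefore be zeros of $f$, unless it is very small.

\begin{lemma}\label{lem:admissible}
  W.h.p.\ a random function $f \subseteq Q_n$ has the following property. For
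  every $g \subseteq Q_n$ there is a set $S \subseteq g$ with
  \[
    |S| \le 8 |g \setminus f| + 16 N/n
  \]
  such that the type of every subcube $T \subseteq g$ with respect to $S$ lies
  in $\cA$.
\end{lemma}
\begin{proof}
  A \emph{rooted subcube} is a pair $(x,T)$, where $T$ is a subcube and $x \in T$.
  Its \emph{weight} with respect to a set $S \subseteq Q_n$ is
  \[
    w_S(x,T) := d_S(x) + \big( d_{T \setminus S}(x) + 2 \big) \log n.
  \]
  If $T = Q(x,D)$, then $d_{T \setminus S}(x)$ is the number of $i \in D$ with
  $x + e_i \notin S$. Summing over all $D \subseteq [n]$, we obtain for every $x$
  and $S$ that
  \[
    \sum_{T \ni x} 2^{-w_S(x,T)} = n^{-2} \cdot 2^{-d_S(x)} \cdot 2^{d_S(x)}
    \Big( 1 + \frac1n \Big)^{n - d_S(x)} \le \frac{e}{n^2}.
  \]
  For a family $\cF$ of rooted subcubes, let $w_S(\cF)$ be the sum of the weights
  of its members. Then for every $S$,
  \begin{equation}\label{eq:kraft}
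    \sum_{\cF} 2^{-w_S(\cF)} = \prod_{(x,T)} \big( 1 + 2^{-w_S(x,T)} \big)
    \le \exp(eN/n^2).
  \end{equation}

  \emph{The first moment.} A \emph{history} is a sequence
  $(\cF_1, \dotsc, \cF_n)$ of families of rooted subcubes. It determines sets
  $S_0 \subseteq \dotsb \subseteq S_n$, where $S_0 = \varnothing$ and $S_j$ is the
  union of $S_{j-1}$ and the subcubes in $\cF_j$. The weight of the history is
  $W := \sum_{j=1}^n w_{S_{j-1}}(\cF_j)$. Summing over
  $\cF_n, \cF_{n-1}, \dotsc, \cF_1$ in this order and using~\eqref{eq:kraft} each
  time, we see that the sum of $2^{-W}$ over all histories is at most
  $\exp(eN/n)$.

  Histories and their weights do not depend on $f$. Moreover, every fixed set $S$
  satisfies
  \[
    \E\big[ 2^{|S|/2 - 2|S \setminus f|} \big]
    = \big( \sqrt2 \cdot 5/8 \big)^{|S|} \le 1.
  \]
  Hence the sum of $2^{|S_n|/2 - 2|S_n \setminus f| - W}$ over all histories has
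  expectation at most $\exp(eN/n)$. As $e^e < 16$, Markov's inequality shows that
  w.h.p.\ this sum is at most $2^{4N/n}$. In that event every history satisfies
  \begin{equation}\label{eq:history}
    |S_n| \le 2W + 4|S_n \setminus f| + 8N/n.
  \end{equation}
  Fix an $f$ with this property. The rest of the argument is deterministic.

  \emph{The set $S$.} Given $g$, we build a history in $n$ rounds. In round $j$,
  go through all rooted subcubes $(x,T)$ with $T \subseteq g$ in any order. Put
  $(x,T)$ into $\cF_j$ if at least $4 w_{S_{j-1}}(x,T)$ points of $T$ lie in none
  of the subcubes selected so far, in this or an earlier round. Let $S := S_n$,
  so that $S \subseteq g$.

  The selection rule gives $W \le |S|/4$. By~\eqref{eq:history},
  \[
    |S| \le 8|S \setminus f| + 16N/n \le 8|g \setminus f| + 16N/n,
  \]
  as required. The rule also gives, whether or not $(x,T)$ is selected,
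  \begin{equation}\label{eq:after-round}
    |T \setminus S_j| \le 4 w_{S_{j-1}}(x,T)
    \qquad \text{for all } j \in [n] \text{ and all } (x,T) \text{ with }
    T \subseteq g.
  \end{equation}

  \emph{Admissibility.} Fix a subcube $T \subseteq g$ and a non-empty
  $I \subseteq \{0, \dotsc, n\}$. Put $\Delta = \max I$ and
  \[
    P := \{ x \in T \setminus S : d_S(x) \le \Delta \}.
  \]
  It suffices to show that $|P| \le 16\Delta + 100L$, so we may assume that
  $|P| \ge 100L$.

  Since $|T \setminus S_0| \le 2^n$ and $|T \setminus S_n| \ge 1$, there is a
  $j \in [n]$ with $|T \setminus S_{j-1}| \le 2|T \setminus S_j|$. Let
  $X := T \setminus S_{j-1}$ and note that $P \subseteq X$. Take $x \in P$ as in
  Claim~\ref{claim:low-degree}. As $d_{S_{j-1}}(x) \le d_S(x) \le \Delta$,
  inequality~\eqref{eq:after-round} yields
  \begin{equation}\label{eq:self-bound}
    |X| \le 8 w_{S_{j-1}}(x,T) \le 8\Delta + 16 \log n
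    + 32 \log n \cdot \frac{\log(2|P|)}{|P|} \cdot |X|.
  \end{equation}
  The function $\log(2p)/p$ is decreasing for $p \ge 2$, so
  \[
    32 \log n \cdot \frac{\log(2|P|)}{|P|} \le \frac{32 \log(200L)}{100 \log\log n}
    = 0.32 + o(1).
  \]
  For large $n$, the last term of~\eqref{eq:self-bound} is thus at most $|X|/2$.
  It follows that
  \[
    |P| \le |X| \le 16\Delta + 32\log n \le 16\Delta + 100L. \qedhere
  \]
\end{proof}

\section{DNF Size}\label{sec:size}

We now deduce the main theorem from Lemmas~\ref{lem:stars}
and~\ref{lem:admissible}. We repeat its statement.

\mainthm*

\subsection{Upper bound}

We prove a stronger statement, in which the set of permitted errors is chosen
before the function.

\begin{proposition}\label{prop:universal}
  Let $n$ and $r$ be integers with $1 \le r \le n/64$. There is a set
  $S \subseteq Q_n$ with $|S| \le 400 r N/n$ such that
  \begin{enumerate}[(a)]
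    \item $S$ is a union of at most $2^{n/2}$ subcubes, each of dimension at
      least $n/2$;
    \item $Q_n \setminus S$ is covered by the leaves of at most $64N/r$ many
      $r$-stars supported by $S$.
  \end{enumerate}
  Consequently, $s(f \cup S) \le 65N/r$ for every $f \subseteq Q_n$.
\end{proposition}
\begin{proof}
  Let $k$ be the largest integer with $n/2^{k+2} \ge 4r$. Then $k \ge 2$ and
  $2^{-k} < 32r/n$, so that
  \begin{equation}\label{eq:k}
    4^{-k} < 1024 (r/n)^2 \le 16r/n.
  \end{equation}
  For $j \in [k]$ let $m_j = \lceil n/2^{j+2} \rceil$. We have
  $4r \le m_j \le n/2^{j+1}$, and hence $\sum_j m_j \le n/2$. Choose disjoint
  groups of coordinates of sizes $m_1, \dotsc, m_k$, and write
  $x^{(j)} \in Q_{m_j}$ for the restriction of $x \in Q_n$ to the $j$th group.
  Apply Lemma~\ref{lem:stars} with $m_j$ and $r$. It gives a set
  $B_j \subseteq Q_{m_j}$ and a family of $r$-stars, whose set of leaves we denote
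  by $A_j$.

  We assign each point to the first group in which it is a leaf. Formally, let
  $R_0 := Q_n$ and, for $j \in [k]$,
  \[
    R_j := \{ x \in R_{j-1} : x^{(j)} \notin A_j \}
    \qquad \text{and} \qquad
    E_j := \{ x \in R_{j-1} : x^{(j)} \in B_j \}.
  \]
  Set $S := R_k \cup E_1 \cup \dotsb \cup E_k$. Membership in $S$ depends on at
  most $n/2$ coordinates, which gives (a).

  Membership in $R_{j-1}$ depends only on the first $j-1$ groups. Therefore
  $R_{j-1}$ is a disjoint union of $|R_{j-1}|/2^{m_j}$ copies of $Q_{m_j}$, each
  obtained by fixing all coordinates outside the $j$th group. By
  Lemma~\ref{lem:stars}(c) and induction, $|R_j| \le 4^{-j} N$. By
  Lemma~\ref{lem:stars}(b),
  \[
    |E_j| \le \frac{24r}{m_j} |R_{j-1}| \le \frac{24 r \cdot 2^{j+2}}{n} \cdot
    4^{1-j} N = 384 \cdot 2^{-j} \cdot \frac{rN}{n}.
  \]
  Together with~\eqref{eq:k}, this shows that $|S| \le 400rN/n$.

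  Place the $j$th family of stars in each of the copies of $Q_{m_j}$ that make up
  $R_{j-1}$. These stars are supported by $E_j \subseteq S$, and their leaves
  cover $R_{j-1} \setminus R_j$. The parts $R_{j-1} \setminus R_j$, $j \in [k]$,
  together cover $Q_n \setminus R_k \supseteq Q_n \setminus S$. By
  Lemma~\ref{lem:stars}(a), the total number of stars is at most
  \[
    \sum_{j=1}^k \frac{48 |R_{j-1}|}{r} \le \frac{48N}{r} \sum_{j \ge 1} 4^{1-j}
    = \frac{64N}{r}.
  \]
  This proves (b).

  Finally, given $f$, take the subcubes from (a) and, for each star from (b), the
  subcube in~\eqref{eq:star}. Their union is exactly $f \cup S$, and there are at
  most $2^{n/2} + 64N/r \le 65N/r$ of them.
\end{proof}

If $\eps n \ge 400$, apply Proposition~\ref{prop:universal} with
$r = \lfloor \eps n/400 \rfloor \ge \eps n/800$. Then $|S| \le \eps N$, so
$f \cup S$ is an $\eps$-approximator of $f$ of size $O(N/(\eps n))$. If
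$\eps n < 400$, we use the trivial bound $s(f) \le N$. This proves the upper bound
in~(i).

For a random function, \eqref{eq:exact} gives in addition that w.h.p.\
$s_\eps(f) \le s(f) = O(N/L)$ for all $\eps$. The smaller of the two bounds is
$O(N/(L + \eps n))$, which is the upper bound in~(ii).

\subsection{Lower bound}\label{sec:lower}

We first dispose of large errors by the counting argument behind~\eqref{eq:BT}.
There are $3^n$ subcubes, so for $\ell \ge 1$ at most $4^{n\ell}$ sets $g$ satisfy
$s(g) \le \ell$. For a fixed $g$ and a random $f$, Hoeffding's inequality gives
\[
  \Pr\big[ |f \triangle g| \le N/2 - \sqrt{n \ell N} \big] \le e^{-2n\ell}.
\]
Since $\sum_{\ell \ge 1} (4e^{-2})^{n\ell} = o(1)$, w.h.p.\ none of these events
occurs. Then every $(1/2 - \gamma)$-approximator $g$ with $\gamma > 0$ satisfies
$\max\{s(g), 1\} > \gamma^2 N/n$. For $\gamma \ge 2^{-n/3}$ and large $n$ the
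right-hand side exceeds $1$. So w.h.p.
\begin{equation}\label{eq:counting}
  s_{1/2 - \gamma}(f) \ge \gamma^2 N/n \qquad \text{for all } 2^{-n/3} \le \gamma \le 1/2.
\end{equation}
This proves the lower bounds in (i) and (ii) for $1/400 \le \eps \le 0.49$.

Next we prove (ii) for small $\eps$, by averaging types. Let $f$ have the property
in Lemma~\ref{lem:admissible}, and let $0 \le \eps \le 1/100$. We show that
\begin{equation}\label{eq:one-sided}
  |g| \ge N/4 \ \text{ and } \ |g \setminus f| \le \eps N
  \qquad \Longrightarrow \qquad
  s(g) = \Omega\Big( \frac{N}{L + \eps n} \Big).
\end{equation}
This suffices, because w.h.p.\ $|f| \ge N/3$, and then every $\eps$-approximator
of $f$ meets both conditions.

Let $S$ be the set that Lemma~\ref{lem:admissible} provides for $g$, so
$|S| \le (8\eps + 16/n)N \le 0.09N$. Let $\bfm a = (a_0, \dotsc, a_n)$, where
$a_j = |g \cap V_j|$. Write $g$ as a union of $\ell = s(g)$ subcubes, with types
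$\bfm t_1, \dotsc, \bfm t_\ell \in \cA$. Coordinatewise,
\[
  \frac{\bfm a}{\ell} \le \frac{\bfm t_1 + \dotsb + \bfm t_\ell}{\ell}.
\]
The set $\cA$ is convex and closed downwards in $\R_{\ge 0}^{n+1}$, so
$\bfm a/\ell \in \cA$. Put $\Delta = 80\eps n + 160$. Since
$\sum_x d_S(x) = n|S| \le \Delta N/10$, at most $N/10$ points have
$d_S(x) > \Delta$. Therefore
\[
  \sum_{j \le \Delta} a_j \ge |g| - |S| - N/10 \ge N/20.
\]
The inequality in~\eqref{eq:set-A} for $I = \{ 0 \le j \le n : j \le \Delta \}$
now gives
\[
  \ell \ge \frac{N}{20(16\Delta + 100L)},
\]
which proves~\eqref{eq:one-sided} and completes the proof of~(ii).

It remains to prove (i) for $\eps \le 1/400$. To remove the term $L$, we use
functions for which \emph{every} direction of a term leads from a one to an
error. Let $U$ be the set of the $N/2$ points of even weight, and let
$\ell = s_\eps(n)$. For each $f \subseteq U$, fix an $\eps$-approximator $g$ and a
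DNF for $g$ with at most $\ell$ terms. Let $E = f \triangle g$ and
$S = E \setminus U = g \setminus U$.

Call $x \in U$ \emph{light} if $d_S(x) \le 4\eps n$, and \emph{heavy} otherwise.
As $\sum_x d_S(x) \le \eps nN$, there are at most $N/4$ heavy points. If a term
$Q(x,D)$ contains a light point $x$, then each $x + e_i$ with $i \in D$ is an odd
point of $g$ and hence lies in $S$. So $E$ determines a list of at most
$N 2^{4\eps n}$ subcubes that includes all terms containing a light point.

We can recover $f$ from three pieces of data: the set $E$, the set of terms that
are on this list, and the restriction of $f$ to the heavy points. Indeed, the
first two determine $g$, and hence $f$, on the light points. There are at most
$2^{H(\eps)N} \le 2^{0.03N}$ choices for $E$, where $H$ is the binary entropy
function. Given $E$, there are at most $2^{N/4}$ choices for the restriction. With
$q = 2^{-4\eps n - 4}$, the number of ways to choose at most $\ell$ subcubes from
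the list is at most
\[
  q^{-\ell} (1+q)^{N 2^{4\eps n}} \le 2^{4(1 + \eps n)\ell} e^{N/16}
  \le 2^{4(1 + \eps n)\ell + 0.095N}.
\]
As there are $2^{N/2}$ functions $f \subseteq U$, we conclude that
\[
  N/2 \le 0.03N + N/4 + 4(1 + \eps n)\ell + 0.095N.
\]
Thus $\ell \ge N/(32(1 + \eps n))$, and Theorem~\ref{thm:main} is proved. \qed

\section{Special Cases}\label{sec:special}

\subsection{One-sided error}

The two kinds of error play different roles in the proof. Our approximators
never miss a one of $f$, and the lower bound~\eqref{eq:one-sided} allows many ones
to be missed. For a random function this gives the following.

\begin{proposition}\label{prop:one-sided}
  W.h.p.\ a random function $f \subseteq Q_n$ satisfies, for all
  $0 \le \eps \le 1/100$,
  \[
    \min\big\{ s(g) : |g| \ge N/4,\ |g \setminus f| \le \eps N \big\}
    = \Theta\Big( \frac{N}{L + \eps n} \Big).
  \]
  The same holds if the minimum is restricted to sets $g \supseteq f$.
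\end{proposition}
\begin{proof}
  The lower bound is~\eqref{eq:one-sided}. The upper bound in
  Theorem~\ref{thm:main}(ii) was obtained with $g = f$ or $g = f \cup S$. Both
  sets contain $f$, and w.h.p.\ $|f| \ge N/4$.
\end{proof}

In particular, a DNF that accepts no zero of a random function and at least $N/4$
of its ones still needs $\Omega(N/L)$ terms. The whole saving
over~\eqref{eq:exact} comes from accepting zeros.

\subsection{Width}

The \emph{width} of a DNF is the largest codimension of its terms. Let
$\mathrm{wd}_\eps(n)$ be the least $w$ such that every $f \subseteq Q_n$ has an
$\eps$-approximator given by a DNF of width at most $w$. Blais and Tan~\cite{BT}
proved that $\mathrm{wd}_\eps(n) \le n - \Omega_\eps(n)$.
Proposition~\ref{prop:universal} gives a saving that is linear in $\eps$. This is
optimal because of the parity function, as was shown in~\cite{BT}; we include a
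short argument for completeness.

\begin{proposition}\label{prop:width}
  For all $n$ and all $0 \le \eps < 1/2$,
  \[
    (1 - 2\eps) n \le \mathrm{wd}_\eps(n) \le (1 - \eps/400) n + 2.
  \]
\end{proposition}
\begin{proof}
  For the upper bound, let $r = \lfloor \eps n/400 \rfloor$. We may assume that
  $r \ge 1$. Take $S$ from Proposition~\ref{prop:universal}. Every
  $x \in f \setminus S$ is a leaf $y + e_i$ of an $r$-star $(y,D)$ supported by
  $S$, and then $Q(x, D \setminus \{i\}) \subseteq \{x\} \cup S$. Together with
  part (a) of that proposition, this shows that $f \cup S$ is a union of subcubes
  of dimension at least $r-1$.

  For the lower bound, let $U$ be the set of even points, and let $g$ be an
  $\eps$-approximator of $U$ that is a union of subcubes of dimension at least
  $h$. Put $u = |U \setminus g| < N/2$. Each point of $g \cap U$ has at least $h$
  neighbors in $g \setminus U$, so
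  \[
    h (N/2 - u) \le n |g \setminus U| \le n (\eps N - u) \le 2\eps n (N/2 - u).
  \]
  Hence $h \le 2\eps n$.
\end{proof}

\subsection{Error close to one half}

We finish by extending Theorem~\ref{thm:main}(ii) to approximators that do only
slightly better than a constant function. Here the counting bound is tight as
well.

\begin{proposition}\label{prop:weak}
  W.h.p.\ a random function $f \subseteq Q_n$ satisfies, for all
  $2^{-n/3} \le \gamma \le 1/100$,
  \[
    s_{1/2 - \gamma}(f) = \Theta(\gamma^2 N/n).
  \]
\end{proposition}
\begin{proof}
  The lower bound is~\eqref{eq:counting}. For the upper bound, let $b$ be the
  largest integer with $K := 2^b \le 1/(256\gamma^2)$. Then $1 \le b \le 2n/3$ and
  $1/K < 512\gamma^2$. Apply Proposition~\ref{prop:universal} in dimension $n-b$
  with $r = \lfloor (n-b)/800 \rfloor$. We obtain a set $S \subseteq Q_{n-b}$ of
  density at most $1/2$ that does not depend on $f$.

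  For $y \in Q_{n-b}$ let $X_y := |f \cap (Q_b \times \{y\})| - K/2$, and define
  \[
    g := Q_b \times \big( \{ y : X_y > 0 \} \cup S \big).
  \]
  Then $s(g) \le 65 \cdot 2^{n-b}/r = O(\gamma^2 N/n)$. Counting the errors in each
  set $Q_b \times \{y\}$, we find that
  \begin{equation}\label{eq:advantage}
    N/2 - |f \triangle g| = \sum_{y \in S} X_y + \sum_{y \notin S} |X_y|.
  \end{equation}
  The variables $X_y$ are independent, with $\E[X_y] = 0$, $\E[X_y^2] = K/4$ and
  $\E[X_y^4] \le 3K^2/16$. By H\"older's inequality,
  \[
    \E[|X_y|] \ge \E[X_y^2]^{3/2} \, \E[X_y^4]^{-1/2} \ge \sqrt K/4.
  \]
  The right-hand side of~\eqref{eq:advantage} therefore has mean at least
  $N/(8\sqrt K)$ and variance at most $N/4$. By Chebyshev's inequality, it is at
  least $N/(16\sqrt K) \ge \gamma N$, except with probability at most
  $64K/N \le 64 \cdot 2^{-n/3}$. The set $g$ depends on $\gamma$ only through $b$,
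  so a union bound over the at most $n$ values of $b$ completes the proof.
\end{proof}

\end{document}
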